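\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\T}{^{\top}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\MC}{\mathcal{M}_{\rm C}}
\newcommand{\MM}{\mathcal{M}_{\rm M}}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}
\title{Exact Minimax Risk of Nonparametric Regression Under Within-Cluster Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A long line of work asks whether a nonparametric smoother gains from using within-cluster correlation. The existing answers compare particular smoothers, and the smallest risk available to an arbitrary estimator has remained unknown. We determine the minimax integrated squared error over Sobolev balls up to a factor $1+o(1)$, allowing any dependence among the covariates of a cluster. A single estimator attains the bound without knowing the design, the covariance function or the smoothness. For irregularly spaced covariates, the variance factor of \citet{Wang2003} is optimal among all estimators. If only marginal means are modeled, the working independence factor of \citet{LC2000} is optimal instead. For covariates with fixed gaps, the optimal factor is in general neither of these, and we give its formula. There are also designs for which no limiting constant exists. We end with an application to the scheduling of visits in longitudinal studies.
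\end{abstract}

\section{Introduction}
\subsection{Motivation: Should a Smoother Use Within-Cluster Correlation?}

In parametric regression with independent clusters, weighting by the inverse conditional covariance matrix is efficient \citep{Chamberlain1987}. The nonparametric case has been harder to understand. \citet{LC2000} found that kernel estimating equations perform best when they ignore the correlation, a strategy called working independence. \citet{Wang2003} then gave a different kernel method whose variance is reduced by using the correlation, and \citet{LWWC2004} showed that it is asymptotically equivalent to a generalized least squares spline. Later proposals include \citet{CJ2005}, \citet{YL2013} and \citet{CFJ2008}; the last proves a minimax property among linear smoothers. Efficiency bounds are known for the parametric part of a partially linear model \citep{WCL2005}.

For the regression function itself, we know of no sharp lower bound over all estimators. It has therefore been open whether further gains are possible and which features of a study determine them. With independent observations, this question is answered by the theorem of \citet{Pinsker1980} and its regression versions \citep{Nussbaum1985,EP1996}, which give the minimax risk with its exact constant.

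\subsection{Our Contribution}

We obtain the corresponding result for clustered data. Formally, we observe $N$ independent copies of a cluster with $M$ units, covariates $X=(X_1,\ldots,X_M)$ and outcomes $Y=(Y_1,\ldots,Y_M)\T$ satisfying
\begin{equation}\label{eq:model}
Y_j=f(X_j)+\epsilon_j,\qquad E(\epsilon\mid X)=0,\qquad {\rm var}(\epsilon\mid X)=\Sigma(X).
\end{equation}
The function $\Sigma$ need not be continuous, and $X$ need not have a joint density. The second point matters in practice, because a study with staggered entry and fixed times between visits has no joint density.

Theorem \ref{thm:general} identifies the minimax risk with the value of a convex program, and Theorem \ref{thm:adapt} attains it adaptively. We then evaluate the program. Theorem \ref{thm:closed} shows that the benefit of correlation is governed by the atoms of the gaps $X_l-X_j$. Corollary \ref{cor:nolimit} shows that the normalized risk can oscillate, so the general theorem cannot be stated with a limiting constant. Theorem \ref{thm:marginal} shows that, for irregular designs, the benefit disappears when only the marginal means are specified.

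Several of our tools come from earlier work. Lower bounds from Gaussian priors are due to \citet{Pinsker1980}, and the duality between linear minimax and Bayes rules appears in \citet{Pilz1986}. \citet{PWX2024} use a closely related functional to determine minimax risks for random linear observations within a constant factor, when the noise covariance is known. To evaluate the program, we use Wiener's lemma on Fourier coefficients and the finite section method for operators; see \citet{Arveson1994} for the latter. We prove the versions that we need.

\section{Setup}
\subsection{Notation}

Each $X_j$ takes values in $\TT=[0,1)^d$, with addition modulo one. The cluster size $M$ may be random and is regarded as part of $X$; terms with an index larger than $M$ are zero. We write $f(X)=(f(X_1),\ldots,f(X_M))\T$. The symbol $\|\cdot\|$ denotes the Euclidean, operator or $L^2(\TT)$ norm, and $\|\cdot\|_F$ denotes the Frobenius norm.

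Let $\phi_1,\phi_2,\ldots$ be the real trigonometric orthonormal basis of $L^2(\TT)$, so $|\phi_m|\le\sqrt2$. It is ordered so that the frequencies $\omega_m\in\mathbb Z^d$ have nondecreasing length. For $\beta,L>0$, the Sobolev ball is
\[
\mathcal F(\beta,L)=\Big\{f=\sum_m\theta_m\phi_m\ \Big|\ \sum_m a_m^2\theta_m^2\le L\Big\},\qquad a_m=(1+\|2\pi\omega_m\|^2)^{\beta/2}.
\]
Counting lattice points gives $a_m\sim(m/c_d)^{\beta/d}$, where $c_d$ is $(2\pi)^{-d}$ times the volume of the unit ball. We put
\[
\gamma=\frac{2\beta}{2\beta+d},\qquad r_N=N^{-\gamma},\qquad K_N=Nr_N,\qquad
\mathcal P=\frac{2\beta+d}{d}\Big\{\frac{\beta d\,c_d}{(\beta+d)(2\beta+d)}\Big\}^{\gamma}L^{1-\gamma}.
\]
Here $\mathcal P$ is Pinsker's constant. For a truncation level $k$, let $D={\rm diag}(a_1,\ldots,a_k)$ and let $\Phi=\Phi(X)$ be the $M\times k$ matrix with entries $\phi_m(X_j)$.

\subsection{Conditional and Marginal Mean Models}

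We call the law of $X$ the design. The design and $\Sigma$ do not change with $N$.

\begin{assumption}\label{as:main}
There are known constants $\bar M<\infty$ and $c\in(0,1)$ such that: (A1) \textit{Cluster size}: $1\le M\le\bar M$; (A2) \textit{Coverage}: the measure $B\mapsto E\sum_j\ind(X_j\in B)$ has a density on $\TT$ with values in $[c,1/c]$; (A3) \textit{Covariance}: $\Sigma$ is measurable and has eigenvalues in $[c,1/c]$.
\end{assumption}

Condition (A2) concerns only the pooled marginal distribution of the covariates. The conditional model $\MC$ consists of all laws satisfying \eqref{eq:model} with the given design and $\Sigma$, with $f\in\mathcal F(\beta,L)$, and with $E(\|\epsilon\|^4\mid X)\le\kappa$. We fix $\kappa\ge3\bar M^2/c^2$, so that Gaussian errors are included.

Model \eqref{eq:model} implies that the other covariates in a cluster do not affect the mean of $Y_j$ given $X_j$. \citet{PA1994} stressed that this is an assumption and that working independence does not require it. To study its role, let the marginal model $\MM$ consist of all laws with
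\begin{equation}\label{eq:marg}
Y=f(X)+u(X)+\epsilon,\qquad E\{u_j(X)\mid M,X_j\}=0,\qquad E\|u(X)\|^2\le1/\log N,
\end{equation}
where $f$ and $\epsilon$ are as before. In words, $f(X_j)$ is still the mean of $Y_j$ given $(M,X_j)$, and \eqref{eq:model} may fail by a vanishing amount.

For either model, the minimax risk is $R_N(\mathcal M)=\inf_{\wh f}\sup_{\mathcal M}E\|\wh f-f\|^2$. The infimum is over all estimators, including those that know the design, $\Sigma$, $\beta$ and $L$.

\section{Minimax Efficiency Under Within-Cluster Dependence}
\subsection{Efficiency Under Arbitrary Designs}

For a positive definite $k\times k$ matrix $V$, define the convex program
\begin{equation}\label{eq:program}
Q_N(V)=\min_{A\in\mathbb R^{k\times k}}\Big\{L\|(I-A)D^{-1}\|^2+N^{-1}\tr(AVA\T)\Big\}.
\end{equation}
Let $J_k=E(\Phi\T\Sigma^{-1}\Phi)$ be the information in one cluster about the first $k$ coefficients of $f$, and let $B_N=\sup_kQ_N(J_k^{-1})$.

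\begin{theorem}[Exact Minimax Risk]\label{thm:general}
Suppose Assumption \ref{as:main} holds. For all $\beta,L>0$, we have $R_N(\MC)=\{1+o(1)\}B_N$, and $B_N/r_N$ is bounded away from zero and infinity.
\end{theorem}

The two terms in \eqref{eq:program} are the largest squared bias and the variance of a linear filter $A$ applied to generalized least squares coefficients. The theorem says that no estimator improves on the best such filter to first order. Unlike in Pinsker's theorem, the program ranges over all matrices, because dependence among covariates can link different frequencies. By Lemma \ref{lem:program}, the supremum in $B_N$ may be replaced by any one $k$ with $k/K_N\to\infty$.

\subsection{Efficiency Under Irregular and Scheduled Designs}

The bound has a closed form when every exact relation between two covariates is a fixed gap.

\begin{assumption}\label{as:gaps}
There is a countable subgroup $\Lambda$ of $\TT$ such that, for $j\ne l$, the conditional law of $X_l-X_j$ given $(M,X_j)$ almost surely has no atoms outside $\Lambda$.
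\end{assumption}

We call the design \emph{irregular} if these conditional laws have no atoms at all. Every design with a joint density is irregular. Assumption \ref{as:gaps} also covers ties, fixed visit schedules with missed visits, and mixtures of scheduled and irregular visits. For $t\in\Lambda$, let $h_t$ be the density of the signed measure
\[
B\mapsto E\sum_{j,l}(\Sigma^{-1})_{jl}\,\ind(X_j\in B,\ X_l-X_j=t).
\]
For $x\in\TT$, let $H_x$ be the matrix indexed by $\Lambda$ with entries
\begin{equation}\label{eq:H}
H_x(s,t)=h_{t-s}(x+s).
\end{equation}

\begin{theorem}[Closed Form of the Bound]\label{thm:closed}
Suppose Assumptions \ref{as:main} and \ref{as:gaps} hold. For almost every $x$, the matrix $H_x$ is a bounded, invertible, positive operator on $\ell^2(\Lambda)$, and
\[
R_N(\MC)=\{1+o(1)\}\,\mathcal P\,(v/N)^{\gamma},\qquad v=\int_{\TT}H_x^{-1}(0,0)\,dx .
\]
If the design is irregular, then $v=\int dx/h_0(x)$, where $h_0$ is the density of $B\mapsto E\sum_j(\Sigma^{-1})_{jj}\ind(X_j\in B)$.
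\end{theorem}

For irregular designs, $1/h_0(x)$ is the variance factor of the smoother of \citet{Wang2003} under the true covariance. Thus no further gain from correlation is possible. In general, $H_x$ is the information about the values of $f$ at the points linked to $x$ by the schedule. We have $H_x^{-1}(0,0)\ge1/h_0(x)$, with equality exactly when $h_t(x)=0$ for all $t\ne0$.

Intuitively, correlation helps because the residuals of other units predict the error of a unit at $x$. These residuals contain the estimation error of $f$. With irregular gaps, that error is averaged over many locations and becomes negligible. With a fixed gap $t$, it is always incurred at $x+t$ and remains of first order.

\begin{corollary}[Nonexistence of a Limiting Constant]\label{cor:nolimit}
Let $d=1$ and $M=2$, and let $\Sigma$ have unit variances and correlation $\rho$, where $0<|\rho|<1$. For any $\beta,L>0$, there is an exchangeable design with uniform marginals for which
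\[
\liminf_N R_N(\MC)/r_N\le\mathcal P\{(1-\rho^2)/2\}^\gamma<\mathcal P(1/2)^\gamma\le\limsup_N R_N(\MC)/r_N .
\]
\end{corollary}

\subsection{Efficiency Under the Marginal Model}

Let $\sigma_j^2=E(\Sigma_{jj}\mid M,X_j)$ and let $q$ be the density of $B\mapsto E\sum_j\sigma_j^{-2}\ind(X_j\in B)$. Then $1/q(x)$ is the variance factor of working independence with inverse variance weights.

\begin{theorem}[Efficiency of Working Independence]\label{thm:marginal}
Suppose Assumption \ref{as:main} holds and the design is irregular. Then
\[
R_N(\MM)=\{1+o(1)\}\,\mathcal P\,(v_{\rm I}/N)^\gamma,\qquad v_{\rm I}=\int_\TT dx/q(x).
\]
\end{theorem}

The off-diagonal entries of $\Sigma$ do not appear in this bound, even though the estimator may know them. Hence the variance factors of \citet{LC2000} and \citet{Wang2003} are both efficiency bounds, for two different models.

\section{An Efficient and Adaptive Estimator}\label{sec:est}

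We first define a series fit. Given $n$ clusters, a level $k$ and a weight matrix $W=W(X)$, let $\mathbb P_n$ denote the average over these clusters and put
\[
\wh J=\mathbb P_n(\Phi\T W\Phi),\qquad\wh\theta=\wh J^{-1}\mathbb P_n(\Phi\T WY).
\]
The \emph{series fit} is $\sum_{m\le k}\wh\theta_m\phi_m$. The \emph{filtered fit} with parameters $(\beta',L')$ has coefficients $\wh A\wh\theta$, where $\wh A$ solves \eqref{eq:program} with $V=\wh J^{-1}$ and with $(\beta',L')$ in place of $(\beta,L)$. Both fits are set to zero outside the event $\mathcal E$ that the eigenvalues of $\mathbb P_n(\Phi\T\Phi)$ lie in $[c/2,2/c]$.

Let $\ell=\lceil\log N\rceil$, $n_0=\lfloor N/\ell\rfloor$ and $k_*=\lfloor n_0/\ell^2\rfloor$. Split the clusters into three auxiliary samples of size $n_0$ and a main sample, and proceed as follows.
\begin{enumerate}
\item On the first auxiliary sample, compute the series fit $\widetilde f$ with $W=I$ and $k=\lfloor n_0^{1/2}\rfloor$.
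\item For each cluster size $m$, partition $\TT^m$ into cubes of side $1/\ell$. In each cube, average $\{Y-\widetilde f(X)\}\{Y-\widetilde f(X)\}\T$ over the second auxiliary sample, using $I$ if the cube is empty. Truncate the eigenvalues to $[c,1/c]$ and call the result $\wh\Sigma$.
\item On the main sample, compute the filtered fits with $W=\wh\Sigma^{-1}$ for all $\beta'\in\{j/\ell^2:1\le j\le\ell^3\}$, all $L'\in\{j/\ell:1\le j\le\ell^2\}$, and all powers of two $k\le k_*$.
\item On the third auxiliary sample, compute the series fit $\check f$ with $W=I$ and $k=k_*$. Let $\wh f$ be the fit from step 3 that is closest to $\check f$ in $L^2(\TT)$.
\end{enumerate}

\begin{theorem}[Adaptation to Design, Covariance and Smoothness]\label{thm:adapt}
For every design and $\Sigma$ satisfying Assumption \ref{as:main} and all $\beta,L>0$, we have $\sup_{\MC}E\|\wh f-f\|^2\le\{1+o(1)\}B_N$.
\end{theorem}

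No rate of convergence is required of $\wh\Sigma$, although $\Sigma$ is a function of up to $d\bar M$ variables. Also, the investigator does not have to decide whether the design is irregular or scheduled.

\section{Application: Scheduling of Visits in a Longitudinal Study}

Suppose the covariate is the time of year, $X_1$ is uniform, and $M$ and $\Sigma$ are constant. If visits are a fixed time $\Delta$ apart, then $\Lambda$ is generated by $\Delta$ and $H_x$ is a convolution operator with symbol
\[
\chi(y)=\sum_{j,l}(\Sigma^{-1})_{jl}\cos\{2\pi(l-j)y\}.
\]
Fourier inversion gives $v=\int_0^1dy/\chi(y)$ if $\Delta$ is irrational, and $v=p^{-1}\sum_{j=1}^p1/\chi(j/p)$ if $\Delta$ has order $p$ in $\TT$. For two visits with unit variances and correlation $\rho$, we have $\chi(y)=2(1-\rho\cos2\pi y)/(1-\rho^2)$. Table \ref{tab} lists the resulting bounds.

\begin{table}[ht]\centering
\begin{tabular}{|l|c|c|}\hline
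Gap between the two visits & $v$ & $v$ at $\rho=0.8$\\\hline
Random with a density, independent of $X_1$ & $(1-\rho^2)/2$ & 0.18\\
Fixed and irrational & $(1-\rho^2)^{1/2}/2$ & 0.30\\
Half a year & $1/2$ & 0.50\\
One year & $(1+\rho)/2$ & 0.90\\\hline
\end{tabular}
\caption{Optimal variance factors for four designs with the same marginals and covariance.}\label{tab}
\end{table}

The risk depends on the design only through $v/N$, so ratios of $v$ are ratios of required sample sizes. At $\rho=0.8$, a half-yearly schedule asymptotically needs about $2.8$ times as many subjects as a randomized one. Under that schedule, the bound equals the bound for uncorrelated errors, whatever the value of $\rho$.

\section{Discussion}

We have determined how much within-cluster correlation can reduce the minimax risk of nonparametric regression. The answer depends on whether the mean model conditions on the whole cluster and on whether the covariates have fixed gaps.

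The results have some limits. They concern integrated squared error, periodic Sobolev balls and the identity link. Cluster sizes are bounded, which excludes densely observed functional data. Finally, the closed form in Theorem \ref{thm:closed} is a limit for each fixed design, and the proof of Corollary \ref{cor:nolimit} shows that the convergence is not uniform over designs. For a schedule with only slight random deviations, we would therefore compute $B_N$ directly.

\appendix
\section*{Supplementary Material}

Section \ref{sec:A} states five lemmas. Section \ref{sec:B} derives the main results from them, and Section \ref{sec:C} proves the lemmas.

\section{Additional Results}\label{sec:A}

We call a family of symmetric matrices or self-adjoint operators \emph{tame} if their spectra lie in one compact subinterval of $(0,\infty)$. For instance, the spectrum of $J_k$ lies in $[c^2,c^{-2}]$. Constants $C$ depend only on such intervals and on $(d,\bar M,c,\kappa,\beta,L)$. Terms $o(\cdot)$ are uniform over the model but may depend on the design, on $\Sigma$ and on the fixed number $\tau\ge1$ used below. For $\Gamma\succeq0$ and $V_N=V/N$, define
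\begin{equation}\label{eq:bayes}
\Pi(\Gamma)=V_N-V_N(\Gamma+V_N)^{-1}V_N=\Gamma^{1/2}(I+N\Gamma^{1/2}V^{-1}\Gamma^{1/2})^{-1}\Gamma^{1/2}.
\end{equation}

\begin{lemma}[Properties of the Program]\label{lem:program}
Let $V$ and $V'$ be tame $k\times k$ matrices.
\begin{itemize}
\item[(i)] $Q_N(V)=\max\{\tr\Pi(\Gamma):\Gamma\succeq0,\ \tr(D\Gamma D)\le L\}$, and $\tr\Pi$ is concave. The minimizer in \eqref{eq:program} is unique and has norm at most $1+\|V\|\|V^{-1}\|$.
\item[(ii)] $Q_N(V)\le Cr_N$. If $k\ge K_N$, then $Q_N(V)\ge r_N/C$.
\item[(iii)] $|Q_N(V)-Q_N(V')|\le Ck^{1/2}\|V-V'\|_F/N$.
\item[(iv)] $B_N^{1/2}\le Q_N(J_k^{-1})^{1/2}+C/a_k$. Hence $0\le B_N-Q_N(J_k^{-1})\le C\tau^{-\beta/d}r_N$ if $k\ge\tau K_N$.
\end{itemize}
\end{lemma}

\begin{lemma}[Gaussian Lower Bound]\label{lem:lower}
Let $k=k_N$ be arbitrary. Suppose $Y\mid X$ is normal with mean $\Psi(X)\theta$ and covariance $\Sigma(X)$, where $\theta\in\mathbb R^k$ and $J=E(\Psi\T\Sigma^{-1}\Psi)$ is tame. Let $\Theta_N=\{\theta:\|D\theta\|^2\le L,\ \|\theta\|\le1/\log N\}$. Then, from $N$ clusters,
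\[
\inf_{\wh\theta}\sup_{\theta\in\Theta_N}E\|\wh\theta-\theta\|^2\ge Q_N(J^{-1})-o(r_N).
\]
\end{lemma}

\begin{lemma}[Risk of Series Fits]\label{lem:series}
Consider the fits of Section \ref{sec:est} under $\MC$, with $k\le n/(\log n)^2$. Let the symmetric weight function $W$ have eigenvalues in $[c,1/c]$ and be chosen independently of the $n$ clusters.
\begin{itemize}
\item[(i)] The series fit $f_k$ satisfies $E\|f_k-f\|^2\le C(k/n+a_k^{-2})$. For each fixed unit vector $\psi$ in the span of $\phi_1,\ldots,\phi_k$, we have $E\langle\psi,f_k-f\rangle^2\le C(1/n+a_k^{-2})$.
\item[(ii)] Suppose $n/N\to1$, $\tau K_N\le k\le2\tau K_N$, $0\le\beta-\beta'\le\ell^{-2}$ and $0\le L'-L\le\ell^{-1}$. Let $\wh\Omega=\mathbb P_n(\Phi\T W\Sigma W\Phi)$, and suppose a tame nonrandom $J$ satisfies $E\|\wh J-J\|_F^2+E\|\wh\Omega-J\|_F^2=o(k)$. Then the filtered fit has risk at most $Q_N(J^{-1})+C\tau^{-\beta/d}r_N+o(r_N)$.
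\end{itemize}
\end{lemma}

\begin{lemma}[Conditional Form of Wiener's Lemma]\label{lem:wiener}
Let $\xi(X)$ be bounded. If the signed measure $E\{\xi\ind(X_l\in\cdot)\mid M,X_j\}$ almost surely has no atoms, then $\sum_{m\le k}E[E\{\xi\phi_m(X_l)\mid M,X_j\}^2]=o(k)$.
\end{lemma}

For an operator $T$ on $L^2(\TT)$, write $T_k$ for the matrix $(\langle\phi_m,T\phi_{m'}\rangle)_{m,m'\le k}$.

\begin{lemma}[Evaluation of the Program]\label{lem:eval}
Let $\Lambda$ be a countable subgroup of $\TT$. Let $Tf(x)=\sum_{t\in\Lambda}h_t(x)f(x+t)$ be tame, where $\sum_t|h_t|$ is bounded. Then the matrices $H_x$ in \eqref{eq:H} are tame outside a null set of $x$. Put $v=\int H_x^{-1}(0,0)dx$ and $k=\lceil\tau K_N\rceil$. For every sufficiently large fixed $\tau$ and any tame matrices $J$ with $\|J-T_k\|_F^2=o(k)$, we have $Q_N(J^{-1})/r_N\to\mathcal Pv^\gamma$.
\end{lemma}

We also use two elementary bounds. If a random matrix $Z$ satisfies $E\|Z\theta\|^2\le C\|\theta\|^2$ for all $\theta$, the Cauchy--Schwarz inequality applied to each column of another random matrix $Z'$ gives
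\begin{equation}\label{eq:CS}
\|E(Z\T Z')\|_F^2\le C\,E\|Z'\|_F^2 .
\end{equation}
By (A2), this applies to $Z=\Phi$. Since $\|\Phi\|_F^2\le2\bar Mk$, bounded matrix functions $W$ and $W'$ satisfy
\begin{equation}\label{eq:gram}
E\|\mathbb P_n(\Phi\T W\Phi)-E(\Phi\T W'\Phi)\|_F^2\le Ck\,\{k/n+E\|W(X)-W'(X)\|^2\}.
\end{equation}
The first term bounds the variance, and the second bounds the squared bias by \eqref{eq:CS}.

\section{Proof of the Results in the Main Paper}\label{sec:B}

\subsection{Proof of Theorem \ref{thm:general}}

The order of $B_N$ follows from Lemma \ref{lem:program}(ii). Choose $k$ with $Q_N(J_k^{-1})\ge B_N-1/N$. The Gaussian laws of Lemma \ref{lem:lower} with $\Psi=\Phi$ belong to $\MC$, and $\|\wh f-f\|^2$ is at least the squared error in the first $k$ coefficients. Thus $R_N(\MC)\ge B_N-o(r_N)$. The upper bound is Theorem \ref{thm:adapt}, proved in Section \ref{sec:pfadapt}.

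\subsection{Proof of Theorem \ref{thm:closed}}

For a bounded symmetric matrix function $W$, define the operator $T^W$ by $\langle\psi,T^Wf\rangle=E\{\psi(X)\T Wf(X)\}$. Let $W^\circ_{jl}=W_{jl}\ind(X_l-X_j\in\Lambda)$ and $\xi_{jl}=W_{jl}-W^\circ_{jl}$. Conditioning on $(M,X_j)$ and using (A2) gives
\[
\|(T^W-T^{W^\circ})\phi_m\|^2\le C\sum_{j\ne l}E\big[E\{\xi_{jl}\phi_m(X_l)\mid M,X_j\}^2\big].
\]
By Assumption \ref{as:gaps}, Lemma \ref{lem:wiener} applies to each $\xi_{jl}$. Therefore
\begin{equation}\label{eq:pinch}
\|T^W_k-T^{W^\circ}_k\|_F^2=o(k).
\end{equation}

Now take $W=\Sigma^{-1}$, so that $T^W_k=J_k$. Because $\Lambda$ is a group, $X_l-X_j\in\Lambda$ is an equivalence relation on the units. So $W^\circ$ is block diagonal and its blocks are principal submatrices of $W$. Its eigenvalues therefore lie in $[c,1/c]$, and $T^{W^\circ}$ is tame. By the definition of $h_t$, we have $T^{W^\circ}f(x)=\sum_th_t(x)f(x+t)$ and $\sum_t|h_t|\le\bar M/c^2$. Lemma \ref{lem:eval} gives $Q_N(J_k^{-1})/r_N\to\mathcal Pv^\gamma$ for $k=\lceil\tau K_N\rceil$ and all large $\tau$. Letting $\tau\to\infty$ in Lemma \ref{lem:program}(iv) shows that $B_N/r_N\to\mathcal Pv^\gamma$, and Theorem \ref{thm:general} gives the claim. For an irregular design, take $\Lambda=\{0\}$ and note that ties have probability zero.

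\subsection{Proof of Corollary \ref{cor:nolimit}}

The exchangeable laws on the torus $\TT^2$ with uniform marginals form a compact metrizable space $\mathcal C$ under weak convergence. Each $J_k$ is continuous on $\mathcal C$. By Lemma \ref{lem:program}(iii) and (iv), $B_N$ is a uniform limit of continuous functions on $\mathcal C$, so it is continuous.

Adding small independent uniform noise to both coordinates shows that laws with a joint density are dense in $\mathcal C$. For these laws, $v=(1-\rho^2)/2$.

For a second dense set, take any law in $\mathcal C$ and partition $\TT$ into $p$ equal intervals $I_a$. Let $\pi_{ab}$ be the mass of $I_a\times I_b$, and cut $I_a$ into subintervals $I_{ab}$ of lengths $\pi_{ab}$. Let $\iota$ translate $I_{ab}$ onto $I_{ba}$ for $a\ne b$, and let it exchange the two halves of $I_{aa}$ by translation. Then $\iota$ is a measure preserving involution without fixed points. For uniform $X_1$, the law of $(X_1,\iota(X_1))$ lies in $\mathcal C$ and has the same masses $\pi_{ab}$, so it converges to the given law as $p\to\infty$. It satisfies Assumption \ref{as:gaps}. The indices $0$ and $\iota(x)-x$ form a diagonal block of $H_x$ equal to $2\Sigma^{-1}$, which gives $v=1/2$.

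It follows that, for each $m$, the two sets
\[
\bigcup_{N\ge m}\big[B_N/r_N<\mathcal P\{(1-\rho^2)/2\}^\gamma+1/m\big],\qquad\bigcup_{N\ge m}\big[B_N/r_N>\mathcal P(1/2)^\gamma-1/m\big]
\]
are open and dense in $\mathcal C$. By Baire's theorem, some design lies in all of them. Apply Theorem \ref{thm:general} to that design.

\subsection{Proof of Theorem \ref{thm:marginal}}

Fix a large $\tau$ and let $k=\lceil\tau K_N\rceil$. Let $S={\rm diag}(\sigma_1^2,\ldots,\sigma_M^2)$ and let $T$ be multiplication by $q$. By the definition of $q$, and by \eqref{eq:pinch} with $\Lambda=\{0\}$ and $W=S^{-1}\Sigma S^{-1}$,
\begin{equation}\label{eq:WI}
E(\Phi\T S^{-1}\Phi)=T_k,\qquad\|E(\Phi\T S^{-1}\Sigma S^{-1}\Phi)-T_k\|_F^2=o(k).
\end{equation}

We start with the lower bound. Define
\[
\Psi=\Sigma S^{-1}\Phi-Z,\qquad Z_{jm}=\sum_{l\ne j}E\{\Sigma_{jl}\sigma_l^{-2}\phi_m(X_l)\mid M,X_j\}.
\]
Then $E(\Psi_{jm}\mid M,X_j)=\phi_m(X_j)$. By Jensen's inequality and (A2),
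\[
c\|\theta\|^2\le E\|\Phi\theta\|^2\le E\|\Psi\theta\|^2\le C\|\theta\|^2,
\]
so $J=E(\Psi\T\Sigma^{-1}\Psi)$ is tame. For $\theta\in\Theta_N$ and large $N$, the function $u=(\Psi-\Phi)\theta$ satisfies \eqref{eq:marg}. Hence the Gaussian laws of Lemma \ref{lem:lower} belong to $\MM$, with $f=\sum_m\theta_m\phi_m$. Next,
\[
J=E(\Phi\T S^{-1}\Sigma S^{-1}\Phi)-E(\Phi\T S^{-1}Z)-E(Z\T\Sigma^{-1}\Psi).
\]
Lemma \ref{lem:wiener} gives $E\|Z\|_F^2=o(k)$, so \eqref{eq:CS} and \eqref{eq:WI} give $\|J-T_k\|_F^2=o(k)$. Lemmas \ref{lem:lower} and \ref{lem:eval} now yield $\liminf R_N(\MM)/r_N\ge\mathcal Pv_{\rm I}^\gamma$.

For the upper bound, use the filtered fit on all $N$ clusters with $W=S^{-1}$ and $(\beta',L')=(\beta,L)$. By \eqref{eq:gram} and \eqref{eq:WI}, Lemma \ref{lem:series}(ii) applies with $J=T_k$ when $u=0$. A general $u$ adds $\ind_{\mathcal E}\wh A\wh J^{-1}\mathbb P_N(\Phi\T S^{-1}u)$ to the coefficients, and $\|\wh A\wh J^{-1}\|\le C$ on $\mathcal E$. The vector $\Phi\T S^{-1}u$ has mean zero by \eqref{eq:marg}. So the added term has second moment at most $CkE\|u\|^2/N=o(r_N)$. With Lemma \ref{lem:eval}, we get $\limsup R_N(\MM)/r_N\le\mathcal Pv_{\rm I}^\gamma+C\tau^{-\beta/d}$. Let $\tau\to\infty$.

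\subsection{Proof of Theorem \ref{thm:adapt}}\label{sec:pfadapt}

First, we show that $E\|\wh\Sigma(X)-\Sigma(X)\|_F\to0$ uniformly over $\MC$, where $X$ is a new cluster. Truncating eigenvalues is the Frobenius projection onto a convex set containing $\Sigma(X)$, so it suffices to bound the error before truncation. This error has three parts.
\begin{itemize}
\item Replacing the residuals $Y-\widetilde f(X)$ by $\epsilon$ contributes at most $C(\delta+\delta^{1/2})$, where $\delta=E\|\widetilde f-f\|^2$. Lemma \ref{lem:series}(i) gives $\delta\to0$.
\item Let $\bar\Sigma$ be the conditional mean of $\Sigma(X)$ given the cube containing $X$. Suppose cube $b$ has probability $p_b$ and contains $n_b$ sampled clusters. The difference between the cube averages of $\epsilon\epsilon\T$ and $\bar\Sigma$, including empty cubes, contributes at most
\[
C\sum_bp_bE(1+n_b)^{-1/2}\le C\sum_b(p_b/n_0)^{1/2}\le C(\bar M\ell^{d\bar M}/n_0)^{1/2}\to0 .
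\]
\item We have $E\|\bar\Sigma-\Sigma\|_F\to0$. This is clear for uniformly continuous functions. They are dense in $L^1$ of the design, and conditional expectation is a contraction.
\end{itemize}
Since the eigenvalues are bounded above and below, both $\wh\Sigma^{-1}$ and $\wh\Sigma^{-1}\Sigma\wh\Sigma^{-1}$ converge to $\Sigma^{-1}$ in mean square.

Second, fix $\tau$. For large $N$, step 3 includes a fit $f_\circ$ whose parameters $(k,\beta',L')$ are as in Lemma \ref{lem:series}(ii). Applying \eqref{eq:gram} conditionally on $\wh\Sigma$ verifies the remaining hypothesis with $J=J_k$. Therefore
\begin{equation}\label{eq:oracle}
E\|f_\circ-f\|^2\le B_N+C\tau^{-\beta/d}r_N+o(r_N).
\end{equation}

Third, let $\zeta$ be the largest value of $|\langle f'-f_\circ,\check f-f\rangle|/\|f'-f_\circ\|$ over the fits $f'$ of step 3, with $0/0=0$. There are $O(\ell^6)$ such fits and they are independent of $\check f$. Lemma \ref{lem:series}(i) gives
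\[
E\zeta^2\le C\ell^6(n_0^{-1}+a_{k_*}^{-2})=o(r_N),
\]
because $\gamma<\min(1,2\beta/d)$. The inequality $\|\wh f-\check f\|\le\|f_\circ-\check f\|$ implies
\[
\|\wh f-f\|^2-\|f_\circ-f\|^2\le2\langle\wh f-f_\circ,\check f-f\rangle\le2\zeta\,(\|\wh f-f\|+\|f_\circ-f\|).
\]
Hence $\|\wh f-f\|\le\|f_\circ-f\|+2\zeta$, and \eqref{eq:oracle} also holds for $\wh f$. As $\wh f$ does not depend on $\tau$, letting $\tau\to\infty$ and using $B_N\ge r_N/C$ finishes the proof.

\section{Proof of the Lemmas in Section \ref{sec:A}}\label{sec:C}

\subsection{Proof of Lemma \ref{lem:program}}

(i) Let $F(A,\Gamma)=\tr\{(I-A)\Gamma(I-A)\T\}+\tr(AV_NA\T)$. Its maximum over the compact convex set $\{\Gamma\succeq0:\tr(D\Gamma D)\le L\}$ is the objective in \eqref{eq:program}. Its unique minimizer over $A$ is $A_\Gamma=I-V_N(\Gamma+V_N)^{-1}$, with value $\tr\Pi(\Gamma)$. Thus $\tr\Pi$ is a minimum of affine functions and is concave. Since $F$ is convex and coercive in $A$ and affine in $\Gamma$, the minimax theorem gives the stated equality. Every minimizer in \eqref{eq:program} then equals $A_\Gamma$ for a fixed maximizer $\Gamma$. Finally, $\|(\Gamma+V_N)^{-1}\|\le\|V_N^{-1}\|$ gives the norm bound.

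(ii) Note that $a_{\lceil K_N\rceil}^{-2}$ is of order $r_N$. For the upper bound, let $A$ project onto the first $\min(k,\lceil K_N\rceil)$ coordinates. For the lower bound, let $\Gamma$ be $\delta/N$ times this projection. It is feasible for a small constant $\delta$, and \eqref{eq:bayes} gives $\tr\Pi(\Gamma)\ge\tr\Gamma/(1+\delta\|V^{-1}\|)$.

(iii) Insert the minimizer for one matrix into the program for the other, and use the norm bound in (i).

(iv) Padding $\Gamma$ with zeros in \eqref{eq:bayes} shows that $Q_N(J_k^{-1})$ is nondecreasing in $k$. Let $k'>k$, write the first $k$ rows of $J_{k'}$ as $(J_k\ \ U)$, and let $A$ be optimal for $J_k^{-1}$. Put
\[
A'=\begin{pmatrix}A&AJ_k^{-1}U\\0&0\end{pmatrix}.
\]
The first $k$ rows of $A'$ are $AJ_k^{-1}$ times the first $k$ rows of $J_{k'}$. Hence $\tr(A'J_{k'}^{-1}A'^{\top})=\tr(AJ_k^{-1}A\T)$. Also $\|(I-A')D^{-1}\|\le\|(I-A)D^{-1}\|+C/a_k$, where each $D$ has the appropriate size. The triangle inequality in $\mathbb R^2$ gives $Q_N(J_{k'}^{-1})^{1/2}\le Q_N(J_k^{-1})^{1/2}+C/a_k$. The last claim follows from (ii) and $a_k^{-1}\le C\tau^{-\beta/d}r_N^{1/2}$.

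\subsection{Proof of Lemma \ref{lem:lower}}

Let $\Gamma$ be a maximizer in Lemma \ref{lem:program}(i) for $V=J^{-1}$, and let $\eta=K_N^{-1/2}$. Define $\Gamma_1$ by setting to zero the eigenvalues of $D\Gamma D$ that exceed $\eta$. Then $\Gamma-\Gamma_1$ has rank at most $L/\eta$. By \eqref{eq:bayes}, so does $\Pi(\Gamma)-\Pi(\Gamma_1)$, and both of these matrices lie between $0$ and $V_N$. Hence
\[
\tr\Pi(\Gamma_1)\ge Q_N(V)-C/(\eta N)=Q_N(V)-o(r_N).
\]
Fix $\delta\in(0,1)$ and give $\theta$ the centered normal prior with covariance $\Gamma_2=(1-\delta)\Gamma_1$. With $\bar J=\mathbb P_N(\Psi\T\Sigma^{-1}\Psi)$, the Bayes risk is
\[
E\tr\{\Gamma_2^{1/2}(I+N\Gamma_2^{1/2}\bar J\Gamma_2^{1/2})^{-1}\Gamma_2^{1/2}\}\ge\tr\Pi(\Gamma_2)\ge(1-\delta)\tr\Pi(\Gamma_1).
\]
The first inequality uses the operator convexity of the inverse, and the second uses the concavity of $\tr\Pi$.

Next, we show that the prior concentrates on $\Theta_N$. A centered normal vector $z$ with covariance $G$ and $\|G\|\le\eta$ satisfies
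\[
\log Ee^{s\|z\|^2}\le(s+2s^2\eta)\tr G,\qquad0\le s\le1/(4\eta).
\]
Taking $z=D\theta$ and $s=\delta/(4\eta)$ gives ${\rm pr}(\|D\theta\|^2>L)\le e^{-\delta^2L/(8\eta)}$. Now let $m_0=\lceil\eta^{-1/2}\rceil$ and let $z$ consist of the first $\min(k,m_0)$ coordinates of $\theta$. Since $a_m\ge1$, its covariance has norm at most $\eta$ and trace at most $2\eta^{1/2}$. Taking $s=1/(4\eta)$ gives
\[
{\rm pr}(\|z\|^2>\eta^{1/4})\le\exp\{-(\eta^{1/4}-3\eta^{1/2})/(4\eta)\}.
\]
Outside these two events, $\|\theta\|^2\le\eta^{1/4}+L/a_{m_0}^2$. As $\eta$ is a negative power of $N$, it follows that ${\rm pr}(\theta\notin\Theta_N)$ decays faster than every power of $N$.

The set $\Theta_N$ is closed and convex, so we may assume that $\wh\theta\in\Theta_N$. The loss is then at most $2L+2\|D\theta\|^2$, which has a bounded second moment. By the Cauchy--Schwarz inequality, the event $\theta\notin\Theta_N$ contributes $o(r_N)$ to the average risk of $\wh\theta$. The maximal risk over $\Theta_N$ is therefore at least $(1-\delta)Q_N(V)-o(r_N)$. Let $\delta\to0$ and use Lemma \ref{lem:program}(ii).

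\subsection{Proof of Lemma \ref{lem:series}}

We use the matrix Chernoff inequality \citep[Theorem 1.1]{Tropp2012}. Consider a sum of independent positive semidefinite $k\times k$ matrices of norm at most $R$, and let $\mu_-$ and $\mu_+$ be the extreme eigenvalues of its mean. Then its spectrum lies in $[\mu_-/2,2\mu_+]$ with probability at least $1-2ke^{-\mu_-/(8R)}$. Here $R=2\bar Mk$ and $nc\le\mu_-\le\mu_+\le n/c$, so ${\rm pr}(\mathcal E^c)$ decays faster than every power of $n$. The loss on $\mathcal E^c$ is at most $L$, so this event is negligible in all the bounds.

On $\mathcal E$, the matrices $\wh J$ and $\wh\Omega$ are tame. Let $\theta$ contain the first $k$ coefficients of $f$ and let $f_>$ be the remainder of its series, so that $\|f_>\|^2\le L/a_k^2$. Then
\[
\wh\theta=\theta+z+e,\qquad z=\wh J^{-1}\mathbb P_n\{\Phi\T Wf_>(X)\},\qquad e=\wh J^{-1}\mathbb P_n(\Phi\T W\epsilon).
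\]
Weighted least squares is a projection, so $z\T\wh Jz\le\mathbb P_n\{f_>(X)\T Wf_>(X)\}$. By (A2), $E(\|z\|^2\ind_{\mathcal E})\le C/a_k^2$. Given $W$ and the covariates, $e$ has mean zero and covariance $\wh J^{-1}\wh\Omega\wh J^{-1}/n\preceq(C/n)I$. This proves (i).

For (ii), let $D'$ and $Q_N'$ be defined with $(\beta',L')$. Then $\|D'\theta\|^2\le L'$ and $\|DD'^{-1}\|=a_k^{1-\beta'/\beta}\to1$. Hence $Q_N'(V)\le\{1+o(1)\}Q_N(V)$ uniformly in $V$. On $\mathcal E$ we have $\|\wh A\|\le C$, and the conditional mean of $\|\wh A(\theta+e)-\theta\|^2$ is at most
\begin{align*}
&L'\|(I-\wh A)D'^{-1}\|^2+n^{-1}\tr(\wh A\wh J^{-1}\wh\Omega\wh J^{-1}\wh A\T)\\
&\qquad\le\{1+o(1)\}Q_N'(\wh J^{-1})+Ck^{1/2}\|\wh\Omega-\wh J\|_F/N\\
&\qquad\le\{1+o(1)\}Q_N(J^{-1})+Ck^{1/2}(\|\wh\Omega-J\|_F+\|\wh J-J\|_F)/N .
\end{align*}
The last step uses Lemma \ref{lem:program}(iii) and $\|\wh J^{-1}-J^{-1}\|_F\le C\|\wh J-J\|_F$. The expectation of this bound is $Q_N(J^{-1})+o(r_N)$. The remaining errors $\wh Az$ and $f_>$ have root mean square at most $C/a_k\le C\tau^{-\beta/d}r_N^{1/2}$. Minkowski's inequality and Lemma \ref{lem:program}(ii) give (ii).

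\subsection{Proof of Lemma \ref{lem:wiener}}

Let $O_k=\{\omega\in\mathbb Z^d:\|\omega\|\le\|\omega_k\|\}$ and $e_\omega(x)=e^{2\pi i\omega\T x}$. The set $O_k$ has $k+o(k)$ elements, and the span of the corresponding $e_\omega$ contains $\phi_1,\ldots,\phi_k$. Shifting $O_k$ by a coordinate vector changes only $o(k)$ of its elements. Consequently,
\begin{equation}\label{eq:weyl}
|O_k|^{-1}\sum_{\omega\in O_k}e_\omega(t)\to\ind(t=0),\qquad t\in\TT .
\end{equation}
For a finite signed measure $\nu$ without atoms, \eqref{eq:weyl} and dominated convergence give
\[
\sum_{m\le k}\Big(\int\phi_m\,d\nu\Big)^2\le\iint\sum_{\omega\in O_k}e_\omega(x-y)\,d\nu(x)\,d\nu(y)=o(k).
\]
Apply this to the conditional measure in the lemma. The left side is at most $2k\sup\xi^2$, so dominated convergence allows us to take expectations.

\subsection{Proof of Lemma \ref{lem:eval}}

\emph{Step 1: the matrices $H_x$.} Fix finite sets $\Lambda_n\uparrow\Lambda$. For almost every $x$, all the points $x+s$, $s\in\Lambda$, are Lebesgue points of each $h_t$ and of each tail $\sum_{t\notin\Lambda_n}|h_t|$. Let $\psi_s$ be the indicator of the ball of radius $\delta$ around $x+s$, normalized in $L^2$. Splitting $T$ into the terms in $\Lambda_n$ and the tail shows that $\langle\psi_s,T\psi_t\rangle\to h_{t-s}(x+s)$ as $\delta\to0$. Any finite family of the $\psi_s$ is orthonormal for small $\delta$. Hence $H_x$ is symmetric and obeys the same spectral bounds as $T$.

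\emph{Step 2: finite sections.} Let $P_m$ project onto the span of $\phi_1,\ldots,\phi_m$. It differs by rank $o(m)$ from the projection onto the frequencies in $O_m$. We have $Te_\omega=e_\omega\sum_te_\omega(t)h_t$. Given $\delta>0$, truncate this sum and approximate the remaining $h_t$ by trigonometric polynomials. This gives $R<\infty$ such that every $Te_\omega$ is within $\delta$ of a function whose frequencies are within distance $R$ of $\omega$. All but $o(m)$ points of $O_m$ are farther than $R$ from its complement. Thus $\|(I-P_m)TP_m\|_F^2=o(m)$.

Put $U=T^{-1}$. Since $T$ is self-adjoint and $P_mU-UP_m=U(TP_m-P_mT)U$,
\begin{equation}\label{eq:comm}
\|P_mU-UP_m\|_F^2=o(m).
\end{equation}
Also $I-T_kU_k$ is the matrix of $P_kT(I-P_k)UP_k$, so $\|T_k^{-1}-U_k\|_F^2=o(k)$. Hence $\|J^{-1}-U_k\|_F^2=o(k)$.

Next, $\langle e_\omega,Te_\omega\rangle=\sum_te_\omega(t)\int h_t$, so \eqref{eq:weyl} gives $m^{-1}\tr T_m\to\int H_x(0,0)dx$. For a polynomial $p$, the operator $p(T)$ has the same form as $T$, with coefficients $p(H_x)(0,t)$. Therefore $m^{-1}\tr\{p(T)_m\}\to\int p(H_x)(0,0)dx$. Approximating $y\mapsto1/y$ uniformly by polynomials on the spectral interval gives
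\begin{equation}\label{eq:trace}
m^{-1}\tr U_m\to v .
\end{equation}

\emph{Step 3: the value of the program.} Fix an integer $n$ and split $\{1,\ldots,k\}$ into $n$ consecutive blocks with right endpoints $m_b=\lceil bk/n\rceil$. Set $m_0=0$ and $a_0=0$. Let $\bar U$ be the block diagonal part of $U_k$, which is tame. By \eqref{eq:comm}, $\|U_k-\bar U\|_F^2=o(k)$. By \eqref{eq:trace}, each block $\bar U_b$ has trace $\{v+o(1)\}k/n$. Lemma \ref{lem:program}(iii) gives $Q_N(J^{-1})=Q_N(\bar U)+o(r_N)$.

If $\|(I-A)D^{-1}\|=s$, then every unit vector $z$ supported in block $b$ has $\|Az\|\ge(1-sa_{m_b})_+$. Expanding each block of $\bar U$ in eigenvectors gives
\[
\tr(A\bar UA\T)\ge\sum_b(1-sa_{m_b})_+^2\tr\bar U_b .
\]
Conversely, the diagonal matrix equal to $(1-sa_{m_{b-1}})_+$ on block $b$ satisfies $\|(I-A)D^{-1}\|\le s$. It attains the same sum with $m_{b-1}$ in place of $m_b$.

Write $s=\lambda r_N^{1/2}$. By Lemma \ref{lem:program}(ii), only bounded $\lambda$ matter, and $r_N^{1/2}a_{m_b}\to\{b\tau/(nc_d)\}^{\beta/d}$. After division by $K_N$, the two sums converge to $v$ times the lower and upper Riemann sums of the integral below. These Riemann sums differ by at most $\tau/n$. Letting $n\to\infty$ gives
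\[
\frac{Q_N(J^{-1})}{r_N}\to\min_{\lambda\ge0}\Big[L\lambda^2+v\int_0^\tau\{1-\lambda(y/c_d)^{\beta/d}\}_+^2\,dy\Big].
\]
If the integrand is positive at $y=\tau$, the integral is at least $\tau\int_0^1(1-y^{\beta/d})^2dy$. So, for large $\tau$, the minimum is unchanged when the upper limit is replaced by infinity. It then equals
\[
\min_{\lambda>0}\Big\{L\lambda^2+\frac{2\beta^2c_d\,v}{(\beta+d)(2\beta+d)}\lambda^{-d/\beta}\Big\}=\mathcal Pv^\gamma .
\]

\begin{thebibliography}{99}
\bibitem[Arveson(1994)]{Arveson1994} Arveson, W. (1994). $C^*$-algebras and numerical linear algebra. \emph{Journal of Functional Analysis}, 122, 333--360.
\bibitem[Chamberlain(1987)]{Chamberlain1987} Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{Journal of Econometrics}, 34, 305--334.
\bibitem[Chen et al.(2008)]{CFJ2008} Chen, K., Fan, J., and Jin, Z. (2008). Design-adaptive minimax local linear regression for longitudinal/clustered data. \emph{Statistica Sinica}, 18, 515--534.
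\bibitem[Chen and Jin(2005)]{CJ2005} Chen, K. and Jin, Z. (2005). Local polynomial regression analysis of clustered data. \emph{Biometrika}, 92, 59--74.
\bibitem[Efromovich and Pinsker(1996)]{EP1996} Efromovich, S. and Pinsker, M. (1996). Sharp-optimal and adaptive estimation for heteroscedastic nonparametric regression. \emph{Statistica Sinica}, 6, 925--942.
\bibitem[Lin and Carroll(2000)]{LC2000} Lin, X. and Carroll, R. J. (2000). Nonparametric function estimation for clustered data when the predictor is measured without/with error. \emph{Journal of the American Statistical Association}, 95, 520--534.
\bibitem[Lin et al.(2004)]{LWWC2004} Lin, X., Wang, N., Welsh, A. H., and Carroll, R. J. (2004). Equivalent kernels of smoothing splines in nonparametric regression for clustered/longitudinal data. \emph{Biometrika}, 91, 177--193.
\bibitem[Nussbaum(1985)]{Nussbaum1985} Nussbaum, M. (1985). Spline smoothing in regression models and asymptotic efficiency in $L_2$. \emph{Annals of Statistics}, 13, 984--997.
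\bibitem[Pathak et al.(2024)]{PWX2024} Pathak, R., Wainwright, M. J., and Xiao, L. (2024). Noisy recovery from random linear observations: Sharp minimax rates under elliptical constraints. \emph{Annals of Statistics}, 52.
\bibitem[Pepe and Anderson(1994)]{PA1994} Pepe, M. S. and Anderson, G. L. (1994). A cautionary note on inference for marginal regression models with longitudinal data and general correlated response data. \emph{Communications in Statistics: Simulation and Computation}, 23, 939--951.
\bibitem[Pilz(1986)]{Pilz1986} Pilz, J. (1986). Minimax linear regression estimation with symmetric parameter restrictions. \emph{Journal of Statistical Planning and Inference}, 13, 297--318.
\bibitem[Pinsker(1980)]{Pinsker1980} Pinsker, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. \emph{Problems of Information Transmission}, 16, 120--133.
\bibitem[Tropp(2012)]{Tropp2012} Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics}, 12, 389--434.
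\bibitem[Wang(2003)]{Wang2003} Wang, N. (2003). Marginal nonparametric kernel regression accounting for within-subject correlation. \emph{Biometrika}, 90, 43--52.
\bibitem[Wang et al.(2005)]{WCL2005} Wang, N., Carroll, R. J., and Lin, X. (2005). Efficient semiparametric marginal estimation for longitudinal/clustered data. \emph{Journal of the American Statistical Association}, 100, 147--157.
\bibitem[Yao and Li(2013)]{YL2013} Yao, W. and Li, R. (2013). New local estimation procedure for a non-parametric regression function for longitudinal data. \emph{Journal of the Royal Statistical Society, Series B}, 75, 123--138.
\end{thebibliography}
\end{document}
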